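\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}

\newcommand{\ho}[1]{\overline{|#1|}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Num}{\mathscr{N}}
\newcommand{\field}[1]{\Q(\zeta_{#1})}
\newcommand{\dg}{^\circ}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{defn}{Definition}

\title{On the houses of cyclotomic integers just beyond $\sqrt5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robinson and Wurtz determined the possible houses of cyclotomic integers when the square of the house is at most $5+1/25$. We extend the list to $5+1/4$. Exactly eight numbers in $(5,\,5+1/4]$ are squared houses, and we give each of them explicitly.
\end{abstract}

\tableofcontents

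\section{Introduction}

In~\cite{Robinson}, R.~M. Robinson conjectured which numbers up to $\sqrt5$ can be the largest absolute value of a conjugate of a cyclotomic integer.

\begin{defn}[House]
The house $\ho{\beta}$ of a cyclotomic integer $\beta$ is the maximum of $|\beta'|$ over the conjugates $\beta'$ of $\beta$.
\end{defn}

F.~Robinson and Wurtz proved the conjecture and found the first value beyond it.

\begin{thm}[\cite{RW}]\label{RW}
If $\ho{\beta}^2\le5$, then $\ho{\beta}^2$ is one of
\[4\cos^2(\pi/n),\qquad 1+4\cos^2(\pi/n),\qquad \frac{5+\sqrt{13}}2,\qquad\frac{5+\sqrt{21}}2,\]
with $n$ a positive integer. The only value of $\ho{\beta}^2$ in $(5,\,5+1/25]$ is $5.01766\ldots$
\end{thm}

Our main result gives the next seven values.

\begin{thm}\label{main}
The values of $\ho{\beta}^2$ in $(5,\,5+1/4]$, as $\beta$ runs over the cyclotomic integers, are exactly the following, where $\zeta_n=e^{2\pi i/n}$:
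\[\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|l}
\ho{\beta}^2&\approx&\text{attained by}\\\hline
\lambda_1=3+(1+\sqrt5)\cos\frac{2\pi}7&5.01766&\frac{1+\sqrt5}2+\zeta_7+\zeta_7^3\\
\lambda_2=(1+2\cos\frac{2\pi}7)^2&5.04892&1+\zeta_7+\zeta_7^2\\
\lambda_3=3+\sqrt5\cos\frac{4\pi}9+\sqrt3\sin\frac{4\pi}9&5.09403&1+\zeta_9^{-2}\,\frac{\sqrt5+\sqrt{-3}}2\\
\lambda_4=3+\frac{\sqrt3+\sqrt7}2&5.18890&1+\zeta_{12}^{-1}\,\frac{1+\sqrt{-7}}2\\
\lambda_5=3-2\cos\frac{8\pi}{13}-2\cos\frac{10\pi}{13}&5.20623&1+\zeta_{13}+\zeta_{13}^2+\zeta_{13}^5+\zeta_{13}^8\\
\lambda_6=3+2\cos\frac{2\pi}{11}+2\cos\frac{4\pi}{11}+2\cos\frac{6\pi}{11}&5.22871&1+\zeta_{11}+\zeta_{11}^3\\
\lambda_7=3+\sqrt5&5.23607&(1+i)(1+\zeta_5)\\
\lambda_8=4+2\cos\frac{2\pi}7&5.24698&\sqrt2+2i\cos\frac\pi7
\end{array}\]
\end{thm}

The last column is verified by expanding $\beta\bar\beta$. The content of the theorem is that the list is complete.

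Cassels~\cite{Cassels} described the $\beta$ with $\ho{\beta}^2<5.01$ up to finitely many classes of exceptions, and Bajpai et al.~\cite{BDK} found those exceptions. Bajpai, Das, Kedlaya and Mello~\cite{BDKM} showed that the set of all houses is well ordered. As far as we know, $5+1/25$ has remained the limit of the explicit list. Longer lists are known under extra hypotheses: Jones~\cite{Jones} treats sums of three roots of unity with house at most $1+\sqrt2$, and Calegari, Morrison and Snyder~\cite{CMS} treat real $\beta$ with house less than $76/33$. The values $\lambda_2$, $\lambda_6$ and $\lambda_7$ already arise in those settings.

We follow the plan of \cite{Cassels,CMS,RW}: bound the mean square $\M(\beta)$ of the conjugates, and then remove primes from the conductor. Our bound is obtained in a different way. An auxiliary function in the style of Smyth~\cite{Smyth} shows that the mean of $|\beta'|^4-|\beta'|^2$ is less than $12$. We then apply Cassels' method to the real number $4-\beta\bar\beta$, and obtain $\M(\beta)<7/2$ for any counterexample. (Mean squares of shifted squares are used for another purpose in \cite{CMS,CG}.) For large primes we study the coefficients of $\beta\bar\beta$, as is also done in~\cite{BDK}. The results we quote from \cite{RW,BDK} rest on computer calculations, but no further machine search is needed.

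It is suggested in \cite{BDK} that a classification up to $25/4$ may be feasible. We do not reach that bound, nor the bound $(76/33)^2\approx5.304$ known for real $\beta$. Our key inequality is already false for $1+\zeta_{19}+\zeta_{19}^7+\zeta_{19}^{11}$, whose squared house is $5.285\ldots$

\subsection{Some Notation}

Throughout, $C=21/4$ and $\phi=(1+\sqrt5)/2$. A \emph{root} is a root of unity, $\mu_n$ is the group of $n$th roots, and $\zeta_n$ is a primitive $n$th root. The letter $\omega$ denotes a primitive cube root, and $\rho,\rho'$ denote primitive fifth roots. When a prime $p$ is fixed we write $\zeta=\zeta_p$ and $r_j=\zeta^j+\zeta^{-j}$.

Let $T(\gamma)$ be the mean of the conjugates of $\gamma$, let $\M(\gamma)=T(\gamma\bar\gamma)$, and let $\Num(\gamma)$ be the least number of roots with sum $\gamma$. The \emph{span} of a real cyclotomic integer is the difference between its largest and smallest conjugates. We write $\gamma\equiv\gamma'$ if $\gamma$ is a root times a conjugate of $\gamma'$. We call $\gamma\in\field N$ \emph{minimal} if no equivalent number lies in $\field{N'}$ with $N'<N$.

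\begin{defn}[Exception]
An exception is a cyclotomic integer $\beta$ with $5<\ho{\beta}^2\le C$ and $\ho{\beta}^2\notin\{\lambda_1,\dots,\lambda_8\}$.
\end{defn}

We always put $x=\beta\bar\beta$. For an exception, $0<x\le C$ at every complex embedding. Any inequality derived from this therefore holds at every embedding.

\section{Some Preliminary Results}

\subsection{Properties of $\M$}

We use the following known facts.

\begin{enumerate}
\item[(F1)] By Kronecker's theorem, a real cyclotomic integer with all conjugates in $[-2,2]$ equals $\xi+\bar\xi$ for a root $\xi$. Consequently an irrational real cyclotomic integer has span at least $\sqrt5$ and house at least $\sqrt2$.

\item[(F2)] If $\Num(\gamma)\ge3$ then $\M(\gamma)\ge2$ \cite[Lemma 3]{Cassels}. Also $\M(1+\zeta_n)=2+2\mu(n)/\varphi(n)$. So the nonzero values of $\M$ below $11/6$ are $1,\frac32,\frac53,\frac74,\frac95$. They are taken only at numbers equivalent to $1$, $1+\zeta_5$, $1+\zeta_7$, $1+\zeta_{30}$, $1+\zeta_{11}$ respectively.

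\item[(F3)] If $\ho{\gamma}^2\le4.2$, then $|\gamma|^2=2+Z+\bar Z$ for a root $Z$, by Theorem~\ref{RW}. The first nonzero squared houses are $1,2,\phi^2,3,3.246\ldots$ If $|\gamma|^2=2$, then $\gamma$ is equivalent to $1+i$, $(1+\sqrt{-7})/2$ or $(\sqrt5+\sqrt{-3})/2$ \cite[Lemma 6]{Cassels}.

\item[(F4)] If $\ho{\gamma}^2\le5$ and $\M(\gamma)<5/2$, then $\Num(\gamma)\le2$, or $|\gamma|^2=2$, or $\gamma\equiv1+\zeta_6(\zeta_7+\zeta_7^{-1})$. This is read off from \cite[Theorem 1.2 and Table 1]{BDK}, where the last class appears as $1-\zeta_{21}-\zeta_{21}^{13}$.
\end{enumerate}

Let $\gamma\in\Z[\zeta_N]$, and let $p^k$ exactly divide $N$. Write $\gamma=\sum_{j=0}^{p-1}\eta_j\zeta_{p^k}^j$ with $\eta_j\in\Z[\zeta_{N/p}]$, and let $\alpha_1,\dots,\alpha_X$ be the nonzero $\eta_j$. Cassels \cite[\S3]{Cassels} shows that $\M(\gamma)=\sum\M(\alpha_i)$ if $k\ge2$. If $k=1$, the $\eta_j$ are unique up to a common translation, and
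\begin{equation}\label{S}
S:=(p-1)\M(\gamma)=\sum_{i<j}\M(\eta_i-\eta_j)=(p-X)\sum_i\M(\alpha_i)+\sum_{i<j}\M(\alpha_i-\alpha_j).
\end{equation}
In particular $\M$ takes values in $\frac14\Z$ on $\Z[\zeta_{15}]$.

\begin{lem}\label{shape}
Suppose $k=1$, $p\ge11$ and $\M(\gamma)<7/2$. Then more than half of the $\eta_j$ are equal. Translate this common value to $0$. Then $X\le3$, or $X=4$ and $p\le23$, or $X=5$ and $p\le13$. If $X\ge4$, all the $\alpha_i$ are roots, unless they are $1,1,1,1+\rho$ multiplied by a common root.
\end{lem}

\begin{proof}
Without a majority there are at least $(p-1)(p+3)/4\ge\frac72(p-1)$ unequal pairs, contrary to \eqref{S}. The bounds on $X$ follow from $S\ge X(p-X)$. Let $X\ge4$. Two non-roots give $S\ge(p-X)(X+1)\ge\frac72(p-1)$. One non-root gives $S\ge(p-X)(X+\frac12)+X-1$. This forces $p=11$, $X=4$, and equality, which is the stated case.
\end{proof}

\subsection{Conjugation}

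The first part of the next lemma is the conjugation argument of \cite{RW}.

\begin{lem}\label{arc}
(a) If $p$ is odd and $p^k\nmid m$, then every direction is within $360\dg/p$ of a conjugate of $\zeta_{p^k}$ over $\field m$, and within $180\dg/p$ if $k\ge2$.

(b) A root whose conjugates over $\field m$ lie in an arc shorter than $120\dg$ belongs to $\field m$.
\end{lem}

\begin{proof}
In (a), the conjugates include all vertices of a regular $p$-gon if $k\ge2$, and all but one if $k=1$. For (b), take a root outside $\field m$. For some prime $p$, every $p$th root is a ratio of two of its conjugates, and one of these ratios has $|\arg|\ge120\dg$.
\end{proof}

\begin{lem}\label{three}
Let $p\ge7$, let $j_1,j_2,j_3$ be distinct modulo $p$, and put $x_a=|\sum_i\alpha_i\zeta^{aj_i}|^2$ with $\alpha_i\in\mathbb C$. Suppose $x_a\le C$ for $a\ne0$. Put $A=\sum|\alpha_i|^2$ and $B=\sum_{i<j}|\alpha_i\alpha_j|^2$.

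(a) If the $j_i$ do not form an arithmetic progression, then
\begin{equation}\label{Q}p(A^2-CA+2B)\le x_0(x_0-C).\end{equation}
When the $|\alpha_i|$ are $1,1,g$, the left side is $p(g^4+\frac{11}4g^2-\frac92)$.

(b) Suppose $j_1+j_3=2j_2$ and $(|\alpha_1|,|\alpha_2|,|\alpha_3|)=(1,g,1)$. Put $\psi=\frac12|\arg(\alpha_3/\alpha_1)|$. Let $r_+$ and $-r_-$ be the extreme values of $2\cos(\psi+360\dg a/p)$ for $a\neq0$. Then $g^2+r_+r_-\le C$.
\end{lem}

\begin{proof}
In (a), $\sum_ax_a=pA$ and $\sum_ax_a^2=p(A^2+2B)$, while $x_a(x_a-C)\le0$ for $a\ne0$. In (b), the $x_a$ are the numbers $g^2+r^2+sr$, where $s$ is a real constant and $r$ runs over the stated values. Average the two extreme cases so as to cancel $s$.
\end{proof}

\subsection{A Note on the Numerical Values}

Decimals below are rounded values of explicit trigonometric or logarithmic expressions, and each can be checked on a calculator. For $p=7$ we identify an element of $\Z[r_1]$ with the triple of its values at $\zeta=e^{2\pi ia/7}$, $a=1,2,3$. Thus $r_1=(1.247,-0.445,-1.802)$, and $r_2,r_3$ are its cyclic shifts.

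\subsection{Theorem~\ref{main} in three small fields}

\begin{lem}\label{small}
No exception has $x$ in $\field{15}$, $\field{21}$ or $\field{35}$. Moreover, a real element of $\Z[\zeta_{15}]$ outside $\Z[\phi]$ has span greater than $3.29$ and $\M\ge9/4$.
\end{lem}

\begin{proof}
For any automorphism $\sigma$, the number $w=(x-\sigma x)/2$ satisfies $|w|\le2.625$ at every embedding.

\emph{The field $\field{15}$.} A real integer has the form $h+2\re(n_1\omega\rho+n_2\omega\rho^2)$ with $h\in\Z[\phi]$ and $n_i\in\Z$. Write it as $m+w$, where $m$ is fixed and $w$ is negated when $\omega$ alone is inverted. The values of $|w|$ are $|1.647n_1+1.018n_2|$ and $|1.018n_1-1.647n_2|$, and $\M(w)=\frac{15}8(n_1^2+n_2^2)$. Since $2m$ is integral and $\M(m)+\M(w)\in\frac14\Z$, the last assertion of the lemma follows.

If our integer is $x$ and $w\ne0$, then $n_1^2+n_2^2=1$, so $x=h+2\re(\omega\rho)$ up to conjugation. The two conjugates of $h$ lie in $[1.956,3.912]$ and $[0.209,3.423]$. They are therefore $(2,2)$, $(3,3)$, $(2.618,0.382)$ or $(3.618,1.382)$, and $\ho x<5$ each time. The case $w=0$ is covered by $\field{35}$.

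\emph{Two facts for $p=7$.} The squared differences of the conjugates of $\sum n_jr_j$ add up to $7\sum_{i<j}(n_i-n_j)^2$, and this is at most twice the squared span. So the elements of $\Z[r_1]$ of span less than $5.29$ are
\begin{equation}\label{list}
n,\qquad n\pm r_j\ \ (\text{span }3.049),\qquad n\pm(r_j-r_{2j})\ \ (\text{span }4.741)\qquad(n\in\Z).
\end{equation}
Every box below is searched by comparison with this list.

Next let $P=2\sum_{j\in\{1,2,4\}}n_j\sin(2\pi aj/7)$, which has mean square $\frac73\sum n_j^2$. Suppose $P\neq0$ and $|P|\le3.24$ for all $a$. Then $\sum n_j^2\le4$. Inspection leaves $(n_1,n_2,n_4)=(1,0,0)$, $(1,-1,0)$, $(1,1,1)$, up to sign and cyclic shift. The values of $|P|$ are respectively
\begin{equation}\label{P}\{0.868,1.564,1.950\},\qquad\{0.386,2.431,2.818\},\qquad\{2.646\}.\end{equation}

\emph{The field $\field{21}$.} Here $x=h+2\re(\omega\sum n_j\zeta^j)$ with $h\in\Z[r_1]$, and inverting $\omega$ gives $|w|=\sqrt3|P|/2$. If $P\ne0$, the condition $0<x\le C$ reads as follows.
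\[\begin{array}{c|c|c}
(n_1,n_2,n_4)&\text{box containing }h&h\\\hline
(1,0,0)&[1.978,4.519]\times[1.466,3.339]\times[-0.149,3.598]&2,\ 3,\ 2+r_1,\ 3+r_1\\
(1,-1,0)&[1.180,5.762]\times[3.119,3.488]\times[0.581,1.620]&\text{none}\\
(1,1,1)&[1.791,2.459]^3&2
\end{array}\]
In every case $\ho x<5$. The case $P=0$ is again covered by $\field{35}$.

\emph{The field $\field{35}$.} Put $\tau=\rho+\bar\rho$. Then $x=h+2\re\sum(n_j\rho+n_j'\rho^2)\zeta^j$, where $h=u+v\tau$ with $u,v\in\Z[r_1]$. Let $P,P'$ correspond to $n,n'$. Inverting $\zeta$ gives
\[|P\sin72\dg+P'\sin36\dg|\le2.625,\qquad|P\sin36\dg-P'\sin72\dg|\le2.625.\]
So $|P|,|P'|\le3.24$, and wherever one exceeds $1.949$ the other is less than $1.56$. If both were nonzero, both would be of the first type in \eqref{P}, with the positions of $0.868$ and $1.950$ interchanged. No cyclic shift does this. After conjugating we may thus take $P'=0$, and then $|P|<2.77$.

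For $n=(1,1,1)$, we find $h\in[2.825,3.043]$ at half of the embeddings and $h\in[0.746,2.886]$ at the others. Then $h-3$ is nonzero with norm less than $1$ in absolute value, which is impossible.

For $n=(1,0,0)$, the values of $h$ at $\tau=0.618$ and $\tau=-1.618$ lie respectively in
\begin{gather*}[1.102,3.378]\times[1.992,3.533]\times[1.382,4.982],\\ [1.928,5.340]\times[0.786,3.744]\times[-0.948,3.282].\end{gather*}
Hence $v\in[-1.895,0.648]\times[-0.784,1.229]\times[-0.850,2.652]$, so $v=0$ or $-r_1$. This means $x=u\pm(\zeta_{35}+\zeta_{35}^{-1})$. All conjugates of $u$, or of $C-u$, then lie in $[1.38,3.54]$. So $u\in\Z$, and $\ho x\notin(5,C]$.

Finally let $x=u+v\tau$, so that $|v|\le C/\sqrt5<2.35$. If $v=0$, then \eqref{list} gives $\lambda_2$ and $\lambda_8$. Otherwise, up to conjugation, we have the following cases.
\[\begin{array}{c|c|c}
v&\text{box containing }u&u\\\hline
1&[1.618,4.632]^3&2,\ 3,\ 4\\
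2&[3.236,4.014]^3&4\\
r_1&[2.018,4.479]\times[0.275,4.530]\times[1.114,2.334]&3+r_1\\
1+r_1&[3.636,3.861]\times[0.898,4.907]\times[0.496,3.952]&\text{none}
\end{array}\]
The first row has $\ho x<5$. The next two give $\lambda_7$ and $\lambda_1$.
\end{proof}

\subsection{Theorem~\ref{main} for some sums of two terms}

\begin{lem}\label{weil}
If $|\gamma|^2=2$, then $1+\gamma$ is not an exception.
\end{lem}

\begin{proof}
The squared house is $3+2\sqrt2\cos\theta$, where $\theta$ is the least $|\arg|$ of a conjugate of $\gamma$. So an exception has $37.29\dg<\theta<45\dg$. Write $\gamma=u\gamma_0$, with $u$ a root and $\gamma_0$ one of the three numbers in (F3). These have conductor $\ell=4,7,15$.

The order of $u$ is not divisible by $27$, by $p^2$ with $p\ge5$, or (for $\ell$ odd) by $16$, since each would give $\theta\le36\dg$. Suppose it is divisible by a prime $p\ge5$ with $p\nmid\ell$. Write $\gamma=\gamma'\zeta_p$, with $\gamma'$ of conductor prime to $p$. At every embedding some $\gamma'\zeta_p^a$ has $|\arg|\le36\dg$, and necessarily $a=0$. Then all conjugates of $\gamma'+\bar\gamma'$ lie in $(2,3)$, which is impossible.

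Let $\ell=4$. If $8$ divides the order of $u$, then $-\gamma$ is conjugate to $\gamma$. So $\theta=180\dg/n$, where $n$ is the order of $\gamma^2/2$, and this is out of range. Otherwise we may take $u\in\mu_{18}$. Orders $1,2,3$ give $\theta\ge45\dg$, and orders $6,9,18$ give $\theta\le25\dg$.

For odd $\ell$, write $u=u_1u'$ with $u'\in\mu_{72}$, and with $u_1\in\mu_7$ if $\ell=7$ and $u_1\in\mu_5$ if $\ell=15$. In the tables, angles are in degrees. The first column lists the arguments of the conjugates of $u_1\gamma_0$ over $\field{72}$. For $\ell=7$, all conjugates of $u'$ must lie in the permitted set.
\[\begin{array}{l|l|l}
\text{arguments}&\text{permitted }|\arg u'|&\text{order of }u'\ (\theta)\\\hline
\pm69.3&[0,32.0]\cup[106.6,180]&1\,(69.3),\ 2\,(110.7),\ 3\,(50.7),\ 12\,(39.3)\\
\pm85.0,\pm120.7,\pm172.2&[0,47.7]&1\,(85.0)\\
\pm17.9,\pm33.6,\pm136.4&[70.9,99.1]\cup[173.7,180]&2\,(43.6),\ 4\,(46.4)
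\end{array}\]
For $\ell=15$, after conjugating and changing the sign of $u'$, we may take $u_1=1$ or $e^{2\pi i/5}$. All conjugates of $u'$ over $\Q(\omega)$ must be permitted, and their arguments are multiples of $5\dg$.
\[\begin{array}{l|l|l}
\text{arguments}&\text{permitted }\arg u'&\arg u'\text{ up to conjugation }(\theta)\\\hline
37.8,\ 142.2&[0,180]\cup[260,280]&0,180\,(37.8);\ \ 20,40\,(42.2);\\
&&90\,(52.2);\ \ 60,120\,(97.8)\\
109.8,-1.8,-34.2,-73.8&[115,210]\cup[290,320]&120\,(46.2);\ 180\,(70.2);\ 300\,(49.8)
\end{array}\]
The angles $39.3\dg$, $43.6\dg$, $37.8\dg$, $42.2\dg$ give $\lambda_4,\lambda_2,\lambda_7,\lambda_3$ respectively. (For $43.6\dg$, $\gamma$ is conjugate to $\zeta_7^{-1}+\zeta_7+\zeta_7^2$.) All the other angles exceed $45\dg$.
\end{proof}

\begin{lem}\label{two}
Let $\beta=a+b\zeta_{p^k}$, where $p$ is odd, $p^k\ne3$, $p^k\nmid m$, and $a,b\in\Z[\zeta_m]$ are nonzero. If $p^k=5$, assume also that $m=21$ or that one of $a,b$ is a root. Then $\beta$ is not an exception.
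\end{lem}

\begin{proof}
Suppose it is. We have $x=c+2\re(d\zeta_{p^k})$, where $d=\bar ab$ and $c=|a|^2+|b|^2\ge2|d|$. Two cases are already settled. If $d$ is a root and $c\in\Z$, then $\ho x=c+2\cos(2\pi/n)$, and the only such number in $(5,C]$ is $\lambda_8$. If $|d|^2=2$ and $c=3$, then Lemma~\ref{weil} applies to $1+d\zeta_{p^k}$.

First let $p^k\ne5$. Lemma~\ref{arc} gives $2|d|\le c\le C-|d|$, so $\ho d^2\in\{1,2,\phi^2,3\}$. By (F1), the values $1$ and $2$ lead to the settled cases, and the value $3$ is impossible because $c\in[3.46,3.52]$. In the remaining case, $d\zeta_{p^k}$ is conjugate to $\phi$ times a root. That root has a conjugate over $\Q(\sqrt5)$ with $|\arg|\le360\dg/7$; for $p=3$, use that the gaps between primitive $3^k$th roots are at most $80\dg$. Then $x\ge2\phi(1+\cos\frac{2\pi}7)>5.253$.

Now let $p^k=5$ and $\psi=|\arg d|$. Then
\begin{equation}\label{five}
2|d|\le c\le C-2|d|\cos\theta,\qquad\theta=\max(36\dg,72\dg-\psi).
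\end{equation}
In particular $|d|<2.01$. Note that $\sqrt5\notin\field m$, so $\ho d\ne\phi$. If $|d|=1$, then $c-3\in[-1,1.64]$, which forces $c\in\Z$ by (F1). If $|d|^2=2$, then $c=3$ or $4$. For $c=4$ we get $\psi<9\dg$ and $|d-\bar d|<1$ at every embedding. So $d$ is totally positive, which contradicts $d^2=2$.

There remains $\ho d^2\ge3$. If $a$ or $b$ is a root, then $c=1+|d|^2$, and \eqref{five} gives $|d|^2<3.2$, so $|d|^2=3$. Under either hypothesis, then, $|d|^2=2+Z+\bar Z$ with $Z$ of order $1,6,7,14,21$ or $42$. By \eqref{five},
\[\psi<36\dg,\ 14\dg,\ 10\dg,\ 6.5\dg,\ 2.5\dg\quad\text{when}\quad|d|\ge1.46,\ \sqrt3,\ 1.8,\ 1.86,\ 1.949\]
respectively. We claim that $d$ is real.
\begin{itemize}
\item For orders $1$ and $6$, $|d-\bar d|<1$ at every embedding.
\item For orders $21$ and $42$, $d$ is a unit and $|d|\ge1.86$ at a third of the embeddings. So the geometric mean of $|d-\bar d|^3$ is at most $8\sin6.5\dg<1$. For order $14$, it is similarly at most $8\sqrt7\sin2.5\dg<1$.
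\item For order $7$, $d$ is conjugate to $2\cos(\pi/7)$ times a root. That root lies in $\mu_{14}$ by Lemma~\ref{arc}(b), and so equals $1$.
\end{itemize}
All conjugates of $d$ exceed $-1.46$, so $d=2$ or $d$ is conjugate to $2\cos(\pi/7)$. If $d=2$, then $c=4$. In the other case, \eqref{five} confines $c$ to intervals of lengths less than $0.54$, $0.74$ and $4.09$, according to the value of $d$. Let $\sigma$ invert $\omega$ and fix $\zeta_7$. Then $(c-\sigma c)/\sqrt{-3}$ is integral with norm less than $1$, so it vanishes. In both cases $x\in\field{35}$, contrary to Lemma~\ref{small}.
\end{proof}

\subsection{Theorem~\ref{main} when $\Num(\beta)\le3$}

The next lemma could be extracted from the classification of Jones~\cite{Jones}. We give a direct proof.

\begin{lem}\label{short}
No exception is a sum of at most three roots.
\end{lem}

\begin{proof}
Suppose $\beta=1+u+v$ is an exception, and let $u,v$ generate $\mu_n$. Write $u=wz$, $v=w\bar z$, $\delta=w+\bar w$ and $r=z+\bar z$, so that $x=1+r^2+\delta r$. If $\delta=0$, then $x\le5$. If $\delta=\pm1$, we may take $\delta=1$. The largest conjugate of $r$ is at most $2\cos\frac{2\pi}9$, equal to $\phi$, or at least $2\cos\frac{2\pi}{11}$. Accordingly $\ho x<5$, $\ho x=\lambda_7$, or $\ho x>C$. So $\ho\delta\ge\sqrt2$, whichever term is normalized to $1$.

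Suppose an odd prime power $p^k\notin\{3,5\}$ exactly divides $n$. By Lemma~\ref{two}, the three terms lie in distinct cosets of $\mu_{n/p}$. Thus $x$ has conjugates $x_a=|\sum\xi_i\zeta^{aj_i}|^2$, with the $\xi_i$ roots and the $j_i$ distinct modulo $p$. If $k\ge2$, every $a$ occurs. If $k=1$, every $a\ne0$ occurs, and the $\xi_i$ have order prime to $p$.

\emph{The case $p=3$.} Here $x_a=3+2\re(\omega^as)$, where $s$ is a sum of three roots with product $1$. The discriminant of the cubic with these three zeros is
\[|s|^4+18|s|^2-4(s^3+\bar s^3)-27\le0.\]
Also $0\le\prod(C-x_a)=(\frac94)^3-\frac{27}4|s|^2-(s^3+\bar s^3)$. Hence $|s|^4+45|s|^2<73$, so $\ho s^2<2$. Thus $s$ is zero or a root, and $x\le5$.

\emph{The case $p\ge5$, with the $j_i$ in progression.} Normalize the middle term to $1$. Then $x_a=1+r^2+\delta r$ with $r=2\re(z_0\zeta^a)$ for a root $z_0$. Changing the signs of $w$ and $z_0$, we may assume $\delta\ge0$ at any given embedding. If $\delta\ge\sqrt2$, then $r<1.48$. By Lemma~\ref{arc} this forces $p^k=7$, and we take $w,z_0$ of order prime to $7$. The conditions $x_a\le C$ now give
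\[|z_0-\bar z_0|\le0.87,\ 0.54,\ 0.37,\ 0.23\quad\text{when}\quad|\delta|\ge0.56,\ 1,\ 1.3,\ 1.6.\]
So $\delta^2|z_0-\bar z_0|<1$ at every embedding, and we may take $z_0=1$. The value $r=-1.802$ then shows that all conjugates of $\delta$ exceed $-0.56$. Thus $\delta\in\Z$ and $x\in\field7$, contrary to Lemma~\ref{small}.

\emph{The case $p=7$, with the $j_i$ not in progression.} We have $x_a=3+2\sum\cos\theta_i$ with $\theta_1+\theta_2+\theta_3=0$. As $a$ varies modulo $7$, we may translate $(\theta_i)$ by the hexagonal lattice generated by $\frac{2\pi}7(1,2,-3)$ and its cyclic shifts. So we can arrange that $R=\sum\theta_i^2\le\frac{14}3(\frac{2\pi}7)^2<3.76$. Since $\sum\theta_i^4=R^2/2$ and $\theta_i^2\le2R/3$, Taylor's formula gives $x_a\ge9-R+R^2/27>5.7$.

Hence $k=1$, and $x_0>5.7$ at every embedding. A root of order other than $1,4,6$ has a conjugate with $|\arg|\ge108\dg$, and $|2+i|^2=5$. So every $\xi_i/\xi_j$ has order $1$ or $6$, and $x\in\field{21}$.

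\emph{The case $p\ge11$, with the $j_i$ not in progression.} Over all $a$ modulo $p$, the numbers $y_a=x_a-3$ have mean $0$ and mean square $6$. Their mean cube is $12$, unless the $j_i$ are an affine image of $\{0,1,3\}$, when it is at least $6$. Put $f(y)=(y+2)^2(y-\frac94)$. The mean of $f(y_a)$ is $13.5$ in the first case and at least $7.5$ in the second.

Since $f(y_a)\le0$ at conjugates, we get $k=1$ and $f(y_0)\ge7.5p>f(4)$. So $x_0>7$ at every embedding, and the preceding argument shows that the $\xi_i$ are equal. As $f(6)=240$, either $\beta\equiv1+\zeta+\zeta^3$ or $p\le17$. The only other possibility is therefore $1+\zeta+\zeta^4$ with $p=13$ or $17$, of squared house $4.30$ or $5.94$. The number $1+\zeta+\zeta^3$ gives $\lambda_6$ for $p=11$, and more than $6$ for $p\ge13$.

\emph{The prime $2$.} We have shown that $n$ divides $2^j\cdot15$ for some $j$. By Lemma~\ref{small}, $4\mid n$. Normalize so that $u,v\notin\mu_{n/2}$. Then $1-u-v$ is conjugate to $\beta$. With $Z=u/v$ and $\xi=-uv$, this gives
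\begin{equation}\label{Z}|1+Z|^2+|1+Z|\,|1-\xi|\le17/4.\end{equation}
Here $\xi\ne1$, because $\delta\ne0$. Let $m$ be the order of $Z$. Then \eqref{Z} excludes $m=1$. For $m=2,3$ we have $\Num(\beta)\le2$, and Lemma~\ref{weil} excludes $m=4$. If $m=5$, then $|\arg\xi|<61\dg$ wherever $|1+Z|=\phi$. So $\xi$ has order $6$ or $10$. Then $u^2=-\xi Z$ has odd order, contrary to $4\mid n$.

Let $m\ge6$, and take $\arg Z=360\dg/m$. By \eqref{Z}, $|\arg\xi|<43\dg$ wherever $|\arg Z|\le60\dg$, and $|\arg\xi|<13\dg$ wherever $|\arg Z|\le24\dg$. So $\xi\in\Q(Z)$ by Lemma~\ref{arc}(b). Run through the conjugates $(Z^j,\xi^j)$ with $j=1,7,11,\dots$ prime to $30$ and $j\arg Z\le60\dg$. Consecutive $j$ have ratio at most $7$, and $7\cdot43<360-43$. By induction, $j|\arg\xi|<43\dg$ throughout. The last $j$ has $j\arg Z>8\dg$, and the two bounds then give $|\arg\xi|<2\arg Z$.

If $m$ is even, it follows that $\xi=Z^{\pm1}$. So $u$ or $v$ is $\pm i$, and Lemma~\ref{weil} applies. If $m$ is odd, then $m=15$ and $|\arg\xi|=12\dg$, and $(Z^{17},\xi^{17})$ violates \eqref{Z}.
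\end{proof}

\section{An upper bound for $\M(\beta)$}

\begin{lem}\label{moment}
If $5<\ho\beta^2\le C$, then $T(x^2-x)<12$. Equivalently, $y=4-x$ satisfies $\M(y)<7\,T(y)$.
\end{lem}

\begin{proof}
Put $G(t)=t^2-7t+7.442\log|1+t|$ and $F(t)=G(t)+0.014\log|t|$. We claim that $F<0$ on $[-\frac54,4]$, wherever it is defined.

On $[-\frac54,-1)$ the function $F$ decreases, and $F(-\frac54)<-0.001$. For $t>-1$ we have $G'(t)=(2t^2-5t+0.442)/(1+t)$. So $G$ increases up to $t=0.0917\ldots$, where $G<0.02$, then decreases up to $t=2.408\ldots$, and then increases. Also $G(0)=0$, $G(0.2)<0$, $G(1)<-0.8$ and $G(4)<-0.022$. The claim follows, since $0.014\log0.2<-0.02$ and $0.014\log4<0.02$.

Now average $F$ over the conjugates of $y$. The logarithms contribute a nonnegative amount, because $y$ and $1+y$ are nonzero algebraic integers.
\end{proof}

\begin{lem}\label{bound}
Every exception satisfies $\M(\beta)<7/2$.
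\end{lem}

Suppose not. Then $y=4-x$ is a real cyclotomic integer with all conjugates at least $-5/4$, and
\begin{equation}\label{y}0<\M(y)<7\,T(y)\le7/2.\end{equation}
Let $f$ be the conductor of $\Q(y)$. By Lemma~\ref{small}, one of the following three cases holds.

\subsection{$p^2$ divides $f$}

Decompose $y$ at $p$, and write $y=c+d$ with $c=\eta_0$. Both $c$ and $d$ are real. We have $d\ne0$, $T(d)=0$, and $\M(y)=\M(c)+\M(d)$. Since $0<T(c)\le\frac12$, both are irrational. So $\M(c)$ and $\M(d)$ lie in $[\frac32,2)$.

For odd $p$, the terms of $d$ come in complex conjugate pairs, which gives $\M(d)\ge2$. Hence $p=2$, and $c-d$ is conjugate to $y$. Now $c$ is a sum of two roots with $\frac37<T(c)\le\frac12$, so $c$ is conjugate to $\phi$. Wherever $c=-1/\phi$, we have $|d|\le0.632$. Thus
\[\M(d/c)\le\tfrac12(0.632\,\phi)^2+\M(d)/\phi^2<3/2.\]
As $c$ is a unit, $d=\pm c$. This contradicts $T(d)=0$.

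\subsection{$f$ is squarefree and has a prime factor $p\ge11$}

Write $y=\sum\eta_j\zeta^j$ with $\eta_{-j}=\bar\eta_j$. The majority value in Lemma~\ref{shape} is real, so this symmetry persists when we translate that value to $0$. Put $W=\sum_{j\ne0}\M(\eta_j)$. Then $|T(y)-T(\eta_0)|\le W/(p-1)$.

If $\eta_0=0$, then $X\le4$, and \eqref{S} gives $\M(y)\ge7W/(p-1)\ge7\,T(y)$. So $\eta_0\ne0$, and $X=3$ or $5$. For $X=3$, \eqref{S} gives $\M(\eta_0)+W<35/8$. For $X=5$, all the coefficients are roots.

If $\eta_0=\pm1$, then $W\le4$, so $T(y)\notin(0,\frac12]$. Otherwise $X=3$ and the other two coefficients are roots. By Lemma~\ref{arc}, $\eta_0\ge2\cos\frac{2\pi}{11}-\frac54>0$ at every embedding. So $T(\eta_0)\ge1$ and $T(y)\ge0.8$. Each case contradicts \eqref{y}.

\subsection{$f=105$}

Take $p=7$, and write $y=-\sum_{j=1}^32\re(b_j\zeta^j)$ with $b_j\in\Z[\zeta_{15}]$. By \eqref{S} and \eqref{y},
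\[S=\sum_j\bigl(2\M(b_j)+\M(b_j-\bar b_j)\bigr)+2\sum_{i<j}\bigl(\M(b_i-b_j)+\M(b_i-\bar b_j)\bigr)<14\sum_jT(b_j)\le21.\]
If $b_j$ is not real, then $\M(b_j-\bar b_j)\ge\frac74$, since neither $i$ nor $i\phi$ lies in $\field{15}$. The bracket indexed by $i<j$ is at least $2$ if exactly one of $b_i,b_j$ is real. By taking imaginary parts, it is at least $\frac74$ if neither is real.

\emph{No $b_j$ is real.} Then $S\ge3\cdot\frac{15}4+3\cdot\frac72>21$.

\emph{Only $b_3$ is real.} Then $S\ge19$, which forces $b_3=0$ and $b_1,b_2$ to be roots. A nonreal root has $T\le\frac12$, so $S<14$, a contradiction.

\emph{All $b_j$ are real.} The coefficients are $0$ and the $-b_j$, each of the latter occurring twice. They are not all congruent modulo $\Z[\phi]$. By Lemma~\ref{small}, each incongruent pair contributes at least $\frac94$ to $S$. If the $b_j$ are not all congruent, there are at least ten such pairs. If they are, there are six, and at least eight further unequal pairs because $7\mid f$. Either way $S>21$.

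\emph{Only $b=b_1$ is nonreal.} Put $h=b_2$ and $h'=b_3$. Then
\[S\ge\tfrac74+2\M(b)+4\M(b-h)+4\M(b-h')+\bigl(2\M(h)+2\M(h')+4\M(h-h')\bigr).\]
If $0,h,h'$ are distinct, the last bracket is at least $10$, and $S>21$. Three cases remain.
\begin{itemize}
\item $h=h'=0$. Since $\M(b)\ge T(b)^2+\frac7{16}$, we get $S\ge10\,T(b)^2+\frac{49}8>14\,T(b)$.

\item $h=h'\ne0$. Then $y=h+2\re(d\zeta)$ with $d=h-b$, and $8\M(d)+4\M(h)<\frac{69}4$. If $h=\pm1$, then $|T(y)-h|=|T(d)|/3<\frac12$, contrary to \eqref{y}. Otherwise $d$ is a root, $\M(h)<2.32$, and $h$ is irrational. All conjugates of $h$ are at least $2\cos\frac{2\pi}7-\frac54>-0.01$. The span bounds then give $\M(h)>2.22^2/2$ in degree $2$, and $\M(h)>3.28^2/4$ in degree $4$. Both are too large.

\item $h\ne0=h'$, or the reverse. Then $S\ge\frac74+6\M(b)+6\M(h)+4\M(b-h)\ge\frac{71}4$. So $\M(b)+\M(h)\le\frac52$ and $T(b)+T(h)>\frac54$. If $b$ is a root, this forces $h=1$ and $b=\zeta_6$. Otherwise $\M(b)=\frac32$, $h=1$, and $b-1$ is a root, so $b=1+\rho$. In neither case is $f=105$.
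\end{itemize}
This proves Lemma~\ref{bound}.\qed

\section{If $\beta\in\field N$, then $N$ is odd and squarefree}

\begin{lem}\label{squarefree}
If $\beta\in\field N$ is a minimal exception, then $N$ is odd and squarefree.
\end{lem}

Minimality excludes $N\equiv2\bmod4$. Suppose $p^2\mid N$. Then $\sum\M(\alpha_i)<7/2$. Minimality gives $X\ge2$, and $X\ge3$ would give $\Num(\beta)\le3$. So $X=2$, and $p=2$ by Lemma~\ref{two}. Thus $\beta=a+b$, where $a-b$ is conjugate to $\beta$ and $\M(a)+\M(b)<7/2$. Assume $\M(a)\le\M(b)$. At every embedding,
\begin{equation}\label{pm}|a|^2+|b|^2+|2\re(\bar ab)|\le C.\end{equation}

\subsection{$\M(a)=1$}

Take $a=1$. By (F4) and Lemmas \ref{weil} and \ref{short}, $b=u(1+\zeta_6r)$, with $u$ a root and $r=\zeta_7+\zeta_7^{-1}$. Consider the embeddings with $\arg\zeta_6=60\dg$ and $r=1.247$. There $1+\zeta_6r$ has modulus $1.950$ and argument $33.6\dg$, so \eqref{pm} gives $99\dg<\arg u^2<127\dg$. By Lemma~\ref{arc}(b), $u^2\in\mu_{42}$. Inverting $\zeta_7$ shows that $u^2\in\mu_6$, and so $\arg u^2=120\dg$. Then $x\in\field{21}$, contrary to Lemma~\ref{small}.

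\subsection{$\M(a)>1$}

By (F2), $a\equiv1+\zeta_q$ with $q=5$ or $7$, and $b\equiv1+\zeta_n$ with $n\ge5$ and $\mu(n)=-1$. If $q=7$, then $n\in\{7,11,30\}$. Suppose $n$ has a prime factor that is at least $7$ and different from $q$, or that $(q,n)=(7,30)$. Then $|a|^2\ge\phi^2$ and $|b|^2>3.24$ at a common embedding, contrary to \eqref{pm}. So $(q,n)$ is $(5,5)$, $(5,30)$ or $(7,7)$.

We have $|2\re(\bar ab)|=|ab\,\delta|$, where $\delta=\xi+\bar\xi$ for a root $\xi$. For $(5,5)$ with $|a|\ne|b|$, we get $x=3\pm\delta\le5$. For $(7,7)$ with $|a|=|b|$, \eqref{pm} fails. In the other cases, \eqref{pm} bounds $|\delta|$ on sets of embeddings of equal size as follows.
\[\begin{array}{l|l|l}
(q,n)&|a|^2+|b|^2&\text{bounds for }|\delta|\\\hline
(5,5)&5.236,\ 0.764&0.01,\ 2\\
(5,30)&4.827,\ 4.338,\ 2.791,\ 1.044&0.18,\ 0.75,\ 2,\ 2\\
(7,7)&4.802,\ 3.445,\ 1.753&0.2,\ 2,\ 2
\end{array}\]
In each row the product of the bounds is less than $1$, so $\delta=0$. Then $x=|a|^2+|b|^2$ lies in $\field{15}$ or $\field7$, contrary to Lemma~\ref{small}.\qed

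\section{If $\beta\in\field N$, then $N$ divides $105$}

\begin{lem}\label{large}
If $\beta\in\field N$ is a minimal exception, then $N$ divides $105$.
\end{lem}

Suppose a prime $p\ge11$ divides $N$, and decompose $\beta$ as in Lemma~\ref{shape}. Then $S<\frac72(p-1)$. Minimality and Lemma~\ref{two} give $X\ge3$.

\subsection{$X=3$}

By Lemma~\ref{short}, some $\alpha_i$ is not a root. Suppose at least two are not. Then \eqref{S} forces $p=11$ and coefficients $1,1+\rho,1+\rho$, up to a common root. At a suitable embedding the last two terms have a sum of modulus $2\phi\cos\frac\pi{11}=3.105$. Inverting $\rho$ rotates this sum by $72\dg$. So some conjugate has $x\ge3.105^2+1-6.21\cos36\dg>5.6$.

Thus exactly one coefficient $\gamma$ is not a root. If $|\gamma|^2=2$, then $\gamma$ is not a sum of two roots of $\field N$, since $i\notin\field N$. This gives $S\ge4(p-3)+3\ge\frac72(p-1)$. So we may choose an embedding with $g=|\gamma|\ge\phi$.

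If the three exponents are not in progression, then \eqref{Q} and $x_0\le(g+2)^2$ give
\[10g^4-8g^3+11.5g^2-11g-44.5\le0.\]
This is false for $g\ge\phi$. If they are in progression with $\gamma$ in the middle, Lemma~\ref{three}(b) gives $C\ge\phi^2+4\cos^2\frac{2\pi}{11}>5.4$.

If $\gamma$ is at an end, then $x$ has conjugates $g^2+2+2\re(ce^{i\theta})+2g\cos2\theta$, where $|c|\le g+1$. Here $\theta$ runs over all but one of $p$ equally spaced angles. Modulo $\pi$, these angles have spacing $\pi/p$. So two consecutive available ones lie within $\pi/p$ and $2\pi/p$ of $0$ modulo $\pi$. They differ by $\pi\pm\pi/p$ modulo $2\pi$. Averaging the two conjugates,
\[C\ge g^2+2-2(g+1)\sin\tfrac\pi{22}+g\left(\cos\tfrac{2\pi}{11}+\cos\tfrac{4\pi}{11}\right)>5.8.\]

\subsection{$X\ge4$}

By Lemmas \ref{shape} and \ref{two}, all the $\alpha_i$ are roots. By \eqref{S},
\begin{equation}\label{pairs}
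\sum_{i<j}\M(\alpha_i-\alpha_j)<\frac{25-p}2\quad(X=4),\qquad\sum_{i<j}\M(\alpha_i-\alpha_j)<\frac{43-3p}2\quad(X=5).
\end{equation}
Suppose a prime $q\ge5$ divides the order of some $\alpha_i/\alpha_j$, and group the $\alpha_i$ by their components in $\mu_q$. A pair from different groups contributes at least $\frac32$. By \eqref{pairs} and Lemma~\ref{two}, we must have $p=11$, $q=5$, and two groups of two equal coefficients. Then \eqref{five} applies, with $|d|=|r_ir_j|$ for some $i,j\ne0$. Such a product has house greater than $2.5$, which is too large.

So we may take $\alpha_i\in\mu_6$. By \eqref{pairs} they take at most the two values $1$ and $\zeta_6$. Write $x=X+\sum_{k\ne0}c_k\zeta^k$, where $c_k=\sum_j\eta_{j+k}\bar\eta_j\in\Z[\omega]$. Put $E=\sum_{k=1}^{(p-1)/2}|c_k|^2$ and $x_0=|\sum\alpha_i|^2$. Then
\[(p-1)T(x)=pX-x_0,\qquad(p-1)T(x^2)=p(X^2+2E)-x_0^2.\]
Lemma~\ref{moment} therefore gives the following conditions.
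\[\begin{array}{c|c|c|c|c}
(1,1,1,1)&(1,1,1,\zeta_6)&(1,1,\zeta_6,\zeta_6)&(1,1,1,1,1)&(1,1,1,1,\zeta_6)\\\hline
pE<114&pE<72&pE<60&p(E+4)<294&p(E+4)<204
\end{array}\]

\subsubsection{$X=4$}

Suppose first that the twelve differences of exponents are distinct. Then $p\ge13$ and $E=6$. So all $\alpha_i=1$, and $p=13$ or $17$. For $p=13$ we get $x=3$. For $p=17$ we get $x=3-r_i-r_j$. Up to conjugation, $\zeta=e^{2\pi i/17}$ and $\{i,j\}$ is $\{1,2\}$, $\{6,7\}$, $\{6,8\}$ or $\{7,8\}$. These give $x=-0.34,\ 5.91,\ 6.17,\ 6.67$, none of which lies in $(0,C]$.

Now suppose two differences coincide. If all $\alpha_i=1$, then $E\ge8$, so $p\le13$. Otherwise some $c_k$ must contain both a term $\zeta_6$ and a term $\bar\zeta_6$, for if not then $E\ge7$. Again $p\le13$: use $E\ge5$ for $(1,1,1,\zeta_6)$, and \eqref{pairs} for $(1,1,\zeta_6,\zeta_6)$. Thus $\beta$ is equivalent to one of
\[u+r_1+\zeta^j,\qquad r_1+\zeta_6(1+\zeta^j),\qquad r_1+ur_j,\]
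with $u\in\{1,\zeta_6\}$ and $2\le j\le(p-1)/2$. Evaluate at $\zeta=e^{\pm2\pi ia/p}$, with the sign that makes $x$ larger.

For the first two forms, take $a=1$ if $j\le4$ and $a=2$ if $j\ge5$. This gives $x>6$, except for the first form with $(p,j)=(11,4)$. There $x=3+\xi+\bar\xi\le5$, with $\xi$ of order $11$ or $33$.

For the third form, the symmetry $j\mapsto\pm1/j$ leaves $j=2,3$, and also $j=5$ when $p=13$. Take $a=1$ if $j=2$, and $a=(p-1)/2$ otherwise. This gives $x>5.6$, except when $(p,j,u)=(11,2,\zeta_6)$. There $x=3-r_5\le5$.

\subsubsection{$X=5$}

First let all $\alpha_i=1$, so that $c_1+\dots+c_{(p-1)/2}=10$. Take $\zeta=e^{2\pi i/p}$.

If $p=11$, then $E\le22$, so $x=3$ or $x=3+r_i-r_j$. Up to conjugation $(i,j)$ is $(5,1)$, $(2,5)$, $(1,4)$ or $(1,5)$. These give $x=-0.60,\ 5.75,\ 5.99,\ 6.60$.

If $p=13$, then $E\le18$, so $x=3-r_i-r_j$. Up to conjugation $\{i,j\}$ is $\{4,5\}$, $\{4,6\}$ or $\{5,6\}$. The first has house $\lambda_5$, and the others give $x=5.65$ and $6.44$.

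Finally take the coefficients $(1,1,1,1,\zeta_6)$, so that $p=11$ by \eqref{pairs}. Then $\sum_{k=1}^5\re(c_k-2)=-2$ and $\sum_{k=1}^5|c_k-2|^2=E-12\le2$. This forces every $c_k$ to be real. Hence $\beta\equiv\zeta_6+s$, where $s=r_1+r_2$ or $r_4+r_5$. Then $x=s^2+s+1>8$. This proves Lemma~\ref{large}.\qed

\section{There are no exceptions in $\field{105}$}

Theorem~\ref{main} now follows from the next lemma.

\begin{lem}\label{last}
No exception lies in $\field{105}$.
\end{lem}

Take $p=7$, and let $\beta=\sum\eta_j\zeta^j$ be an exception with $\eta_j\in\Z[\zeta_{15}]$. We may translate the $\eta_j$, multiply them by a root, conjugate them, and apply an affine map to the indices. By Lemmas \ref{two} and \ref{small}, after any such change:
\begin{enumerate}
\item[(R1)] the $\eta_j$ do not all lie in $\Z[\omega]+\rho\Z[\omega]$;
\item[(R2)] the $\eta_j$ do not all lie in $\Z[\rho]$.
\end{enumerate}

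For $\gamma\ne0$ put $e(\gamma)=\M(\gamma)-1\in\{0,\frac12,\frac34,1,\dots\}$. For $\varepsilon,\varepsilon'\in\mu_6$ and distinct $\rho_1,\rho_2\in\mu_5$,
\begin{equation}\label{e}e(\varepsilon\rho_1-\varepsilon'\rho_2)=1+\tfrac12\re(\varepsilon\bar\varepsilon').\end{equation}
Let the $\eta_j$ take the distinct values $v_i$ with multiplicities $m_i$. Lemma~\ref{bound} says that
\begin{equation}\label{21}\sum_{i<j}m_im_j\bigl(1+e(v_i-v_j)\bigr)<21.\end{equation}

Any four distinct values satisfy $\sum e(v_i-v_j)\ge\frac54$. This is clear if three differences are non-roots. If the root differences contain a $4$-cycle, the values form a rhombus, and the sum is $2$ by the parallelogram law. Otherwise the values can be normalized to $0,1,\zeta_6,u$ with $u$ a root and with $1-u$, $\zeta_6-u$ non-roots. Since $u$ and $u/\zeta_6$ cannot both have order $10$, the bound follows. By averaging, any five distinct values satisfy $\sum e(v_i-v_j)\ge\frac{25}{12}$.

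Hence \eqref{21} allows five or more values only with multiplicities $(3,1,1,1,1)$. If there are two values, then $\beta=\gamma\gamma'$ with $\gamma\in\Z[\zeta_{15}]$ and $\gamma'\in\Z[\zeta]$, and $\ho\beta=\ho\gamma\,\ho{\gamma'}$. Either $\gamma'$ is a root, or $\ho\gamma^2<3$ and $|\gamma|^2\in\Z[\phi]$. Both contradict Lemma~\ref{small}. Multiplicities $(5,1,1)$ are excluded by Lemma~\ref{two}. We take the remaining cases in turn.

\subsection{$(3,1,1,1,1)$ and $(2,2,2,1)$}

For $(3,1,1,1,1)$, let the triple value be $0$. Then $3\sum e(\alpha_i)+\sum e(\alpha_i-\alpha_j)<3$. A non-root $\alpha_i$ would make the left side at least $1+\frac{25}{12}$. So the $\alpha_i$ are roots, and by (R1) three of them have distinct components in $\mu_5$. By \eqref{e}, these three contribute at least $\frac94$, and the fourth contributes at least $1$ more. This is too much.

For $(2,2,2,1)$, the weighted sum of the $e(v_i-v_j)$ is less than $3$. Pairs of double values have weight $4$ and the other pairs have weight $2$. By the bound $\frac54$, the double values differ by roots, so we may take them to be $0,1,\zeta_6$. The fourth value must then differ from one of them by a root, contrary to (R1).

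\subsection{$(3,2,2)$, $(3,3,1)$ and $(4,2,1)$}

By (R1), at most one of the three differences is a root. So \eqref{21} excludes $(3,2,2)$. In the other two cases, call the values $0,a,b$ in order of decreasing multiplicity. By \eqref{21}, either $a$ is a root, or the multiplicities are $(4,2,1)$, $e(a)=\frac12$, and one of $b$, $a-b$ is a root.

In the second case we may take $\beta=\phi r_1+b\zeta^j$ with $j\in\{0,2,3\}$. Since $\phi r_1$ takes the values $2.018$ and $-2.916$, which differ by more than $2\sqrt C$, we have $j\ne0$. At $\zeta=e^{\pm6\pi i/7}$ we need
\[|\arg(b\zeta^j)|\le\arcsin(\sqrt C/2.915)<51.9\dg.\]
This excludes $j=3$, and for $j=2$ it gives $|\arg b|<0.5\dg$. Whichever of $b$ and $\phi-b$ is a root is then $\pm1$, contrary to (R2).

In the first case, $\beta\equiv D+b$, where $D=\sum_{j\in J}\zeta^j$ and $J$ is a set of two or three nonzero residues. Up to scaling, and complementing when $|J|=3$, there are six such sets.

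For $J=\{1,6\}$, we have $x=|b|^2+(b+\bar b)r_1+r_1^2$. The values $r_1=1.247$ and $-1.802$ give $b+\bar b\in[-0.98,2.09]$ and $|b|^2<3.01$. By Lemma~\ref{small}, both numbers lie in $\Z[\phi]$, so $x\in\field{35}$.

For $J=\{1,2,6\}$, we have $|D|^2=2$, and $D$ has conjugates $1.024\pm0.975i$ and $-1.178\pm0.782i$. So $2+|b|^2+1.56|b|\le C$, and $\ho b^2<2$. Then $b$ is zero or a root, contrary to (R1).

For the other four sets, $D$ has conjugates with imaginary parts $\pm t$, where $t\ge\sqrt7/2$. So $|\im b|<0.97$ at every embedding. By (F1), $b-\bar b$ is $0$, $\pm\sqrt{-3}$ or $\rho-\bar\rho$. Thus $b$ is $h$, $h+\zeta_6$ or $h+\rho$, with $h$ real. The condition $|D+b|^2\le C$ bounds the span of $h$ as follows; a dash means that $|\im b|$ is too large.
\[\begin{array}{l|l|c|c|c}
J&\text{conjugates of $D$ used}&b=h&b=h+\zeta_6&b=h+\rho\\\hline
\{1,2\}&0.401\pm1.757i&3&-&-\\
\{1,3\}&-1.123\pm1.409i,\ \ 0.401\pm0.193i&2.6&0.6&-\\
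\{1,2,3\}&-0.5\pm2.191i&1.4&-&-\\
\{1,2,4\}&-0.5\pm1.323i&*&1.4&2.7
\end{array}\]
In the starred case $x=b^2-b+2\in\field{15}$. In the middle column $h\in\Z$, contrary to (R1). In the other entries $h\in\Z[\phi]$ by Lemma~\ref{small}, contrary to (R2).

\subsection{$(3,2,1,1)$}

Here $\beta\equiv ar_1+b\zeta^i+c\zeta^j$, with $i,j$ distinct elements of $\{0,\pm2,\pm3\}$. By \eqref{21},
\[6e(a)+3e(b)+3e(c)+2e(a-b)+2e(a-c)+e(b-c)<4.\]
If $e(a)>0$, then $0,b,a,c$ is a rhombus, so $e(a)+e(b-c)=2$ and the inequality fails. We may therefore take $a=1$. With $W(b)=3e(b)+2e(1-b)$, we have
\begin{equation}\label{W}W(b)+W(c)+e(b-c)<4.\end{equation}
Assume $W(b)\le W(c)$. The values of $W$ below $\frac52$ are
\[W(\zeta_6)=0,\qquad W(-\rho)=1,\qquad W(\omega\rho)=W(1+\rho)=\tfrac32,\qquad W(1-\omega\rho)=\tfrac94.\]

\subsubsection{$b=\zeta_6$}

Write $c=\sum_{k=1}^4c_k\rho^k$ with $c_k\in\Z[\omega]$. Put $c_*=-\frac14\sum c_k$ and $s=\sum_{k<l}|c_k-c_l|^2$. Then $\M(c-z)=\frac5{16}s+|c_*-z|^2$ for $z\in\Z[\omega]$, and \eqref{W} becomes
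\[\tfrac{15}8s+\tfrac{11}6+6\left|c_*-\tfrac{2+\zeta_6}6\right|^2<10.\]
So $s\le4$, and (R1) forces $s=4$. Then the $c_k$ take two adjacent values of $\Z[\omega]$ twice each, and the inequality gives $c_*=\frac12$. Thus $c=-(\rho+\rho')$, which is conjugate to $-\rho-\rho^2$ or to $\phi$.

The number $-\rho-\rho^2$ has conjugates $\frac12\pm1.539i$. So in that case $D=(r_1+\zeta_6\zeta^i)\zeta^{-j}$ satisfies $|D-\bar D|<1.51$ at every embedding. By (F3), $D$ is real, since $\field{21}$ contains neither $\sqrt{-1}$ nor $\sqrt{-2}$. But exactly one coefficient of $D$ is nonreal, and it is not the constant one. So $D$ is not real.

If $c=\phi$, we may take $j\in\{0,2,3\}$. Evaluate at $\zeta=e^{2\pi\sqrt{-1}\,k/7}$, choosing $k=1$ if $j=0$ and $k=3$ if $j=3$. If $j=2$, choose $k=1,1,3,2$ for $i=0,3,4,5$ respectively. In each case one of the two values of $\zeta_6$ gives $x>5.4$.

\subsubsection{$W(b)\ge1$}

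Suppose $W(c)\ge\frac52$. Then $b=-\rho$, $W(c)<3$, and $b-c$ is a root. If $c$ or $1-c$ is a root, this contradicts (R1). Otherwise $e(c)=\frac12$, which puts $c$ in $\Z[\rho]$ and contradicts (R2).

So $b$ and $c$ both appear in the list above, and by (R1) they involve different fifth roots $\rho\ne\rho'$. In particular $e(b-c)\ge\frac12$. Now use (R2), \eqref{e}, and $e(1+\rho-\omega\rho')=1$. The only solutions of \eqref{W} are
\[(b,c)=(-\rho,\omega\rho')\quad\text{and}\quad(b,c)=(\omega\rho,\omega^2\rho').\]

Consider the embeddings with $r_1=-g$, where $g=2\cos\frac\pi7$. There $-\beta=g+U\rho+V\rho'$, with $U=\varepsilon\zeta^i$ and $V=\varepsilon'\zeta^j$. Here $\varepsilon,\varepsilon'$ are distinct elements of $\{1,\zeta_6,\bar\zeta_6\}$, and the arguments of $\zeta^i,\zeta^j$ are distinct elements of $\{0,\pm51.4\dg,\pm102.9\dg\}$. Interchanging the two terms if necessary, we may assume $\rho'=\rho^{-1}$ or $\rho^2$.

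Write $x(\rho)=g^2+2+2\re(c_1\rho+c_2\rho^2)$. The average of $x(\rho),x(\rho^3),x(\rho^4)$ with weights $\phi,1,1$ is
\[g^2+2+\tfrac2\phi\re(c_2\rho^2).\]
This is at most $C$ for both $\rho$ and $\bar\rho$, where $\arg\rho=72\dg$, and $C-g^2-2<0.0031$. So $|\arg c_2|<55\dg$ provided $|c_2|\ge0.8$. Replacing $\rho$ by $\rho^2$ shows the same for $c_1$.

If $\rho'=\rho^{-1}$, then $c_2=U\bar V$. Inverting $\omega$ rotates this by $120\dg$, a contradiction. If $\rho'=\rho^2$, then $c_2=gV$ and $c_1=gU+\bar UV$. The bound for $c_2$ gives $\varepsilon'=1$ and $|\arg V|\le51.5\dg$. The bound for $c_1$ gives $|\arg U|<55\dg+\arcsin(1/g)<90\dg$ for both values of $\varepsilon$, so $i=0$. Now take $\arg U=60\dg$, $\arg V=51.4\dg$ and $\arg\rho=-72\dg$. This gives $x>8$.

\subsection{$(4,1,1,1)$}

Here $X=3$, the $\alpha_i$ are distinct, and
\begin{equation}\label{411}4\sum e(\alpha_i)+\sum e(\alpha_i-\alpha_j)<6.\end{equation}
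By Lemma~\ref{short} and \eqref{411}, one or two of the $\alpha_i$ are non-roots. We use the notation of Lemma~\ref{three}, with $\zeta=e^{2\pi i/7}$.

Suppose the exponents are in progression. Then $x_a=A+2\re(c'\zeta^a+c\zeta^{2a})$, where $c=\alpha_3\bar\alpha_1$ comes from the two ends. Averaging $x_a,x_{a+k},x_{a-k}$ with weights $-r_k,1,1$ cancels $c'$. The choices $(a,k)=(\pm1,2)$ and $(\pm2,3)$ give
\begin{equation}\label{kappa}
C-A\ge|c|\,\kappa(|\arg c|),\qquad\kappa(\theta)=\max\left(1.109\cos(\theta-\tfrac{3\pi}7),\ 1.603\cos(\theta-\tfrac{6\pi}7)\right).
\end{equation}
We have $\kappa>0$ always, $\kappa(\theta)>0.46$ for $\theta\ge12\dg$, and $\kappa(\theta)>0.89$ for $\theta\ge41\dg$.

\subsubsection{One non-root}

Let the coefficients be $\gamma,u,v$, with $u,v\in\mu_{30}$. Since $\M(\gamma)<\frac52$, (F3) shows that $g=\ho\gamma$ is $\sqrt2$, $\phi$, or at least $2\cos\frac\pi{15}>1.956$. Work at embeddings with $|\gamma|=g$. If $g=\phi$, normalize $\gamma=\phi$.

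\emph{Progression, with $\gamma$ in the middle.} In Lemma~\ref{three}(b) we have $2\psi\ge12\dg$. If $\psi\le\frac\pi7$, then $r_+r_-=2\cos(\frac{3\pi}7-2\psi)+2\cos\frac\pi7>2.64$. Otherwise $r_+r_->3.5$. This excludes $g\ge\phi$. If $g=\sqrt2$, choose an embedding with $2\psi\ge60\dg$ to get a contradiction.

\emph{Progression, with $\gamma$ at an end.} By \eqref{kappa}, $g<1.956$. If $g=\sqrt2$, then $|\arg c|<41\dg$ at every embedding. So all conjugates of $c+\bar c$ lie in $(2,3)$, which is impossible. If $g=\phi$, then $|\arg c|<12\dg$, so $\beta\equiv\phi+u\zeta+\zeta^2$. Then $\max(x_1,x_{-1})>5.6$ if $|\arg u|\le75\dg$, and $\max(x_3,x_{-3})>5.9$ otherwise.

\emph{No progression.} If $g=\sqrt2$, then \eqref{Q} gives $x_0>9$ at every embedding. So $S=28-T(x_0)<19$, whereas \eqref{S} gives $S\ge19$.

If $g=\phi$, then \eqref{Q} gives $x_0>11.2$. Since $x_0\le(1+|\phi+u|)^2$, we get $|\arg u|<55\dg$, and likewise for $v$. By Lemma~\ref{arc}(b), $u,v\in\Z[\rho]$, contrary to (R2).

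If $g\ge1.956$, rotate so that $x_a=|g+u\zeta^a+v\zeta^{3a}|^2$ with $|u|=|v|=1$. Then
\[C\ge\tfrac12(x_2+x_{-2})\ge g^2+2+gr_2+r_3+gr_1\re v.\]
Hence $|g+v|^2\le9.1027+0.7138g-0.6038g^2<8.189$, and $x_0\le(1+|g+v|)^2<14.92$. The right side of \eqref{Q} is therefore less than $144.3$. The left side exceeds $144.6$.

\subsubsection{Two non-roots}

Let the coefficients be $u,\gamma,\gamma'$, with $u$ a root. By \eqref{411} we may take $e(\gamma)=\frac12$ and $e(\gamma')\in\{\frac12,\frac34\}$.

Suppose $e(\gamma')=\frac34$. Then at least two of the three differences are roots. If $\gamma-u$ and $\gamma'-u$ are roots, normalize the coefficients to $1,1+\rho,1+\zeta_6\rho'$. Then \eqref{e} and \eqref{411} force $\rho=\rho'$, contrary to (R1).

Otherwise, regard elements of $\Z[\zeta_{15}]$ as functions $\mu_5\to\Z[\omega]$ modulo constants. Adding a root changes one entry. The function $\gamma'$ has two distinct nonzero entries, at $\rho_1$ and $\rho_2$ say. The functions $u$ and $\gamma$ take two values, with multiplicities $(4,1)$ and $(3,2)$. As $\gamma-\gamma'$ is a root, $\gamma$ is supported on $\{\rho_1,\rho_2\}$. As $u$ differs from $\gamma$ or $\gamma'$ by a root, so is $u$. This again contradicts (R1).

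Suppose $e(\gamma')=\frac12$. Write $\gamma=\varepsilon(\rho_1+\rho_2)$, $\gamma'=\varepsilon'(\rho_3+\rho_4)$ and $u=\varepsilon''\rho_0$, with $\varepsilon,\varepsilon',\varepsilon''\in\mu_6$ and $\rho_i\in\mu_5$. Then \eqref{411} says that
\[T(\gamma\bar\gamma')+T(\gamma\bar u)+T(\gamma'\bar u)>3/2.\]
The first term is $\re(\varepsilon\bar\varepsilon')$ times $\frac32$, $\frac14$ or $-1$, according as the two pairs are equal, overlap, or are disjoint. Each other term is the corresponding real part times $\frac34$ or $-\frac12$, according as $\rho_0$ is or is not in the pair. By (R2), at least two of the three real parts are $\pm\frac12$.

If the pairs are equal, then $\varepsilon\ne\varepsilon'$, and $\rho_0$ is outside the pair by (R1); the sum is at most $\frac32$. If they overlap, it is at most $\frac54$. If they are disjoint, the only way to exceed $\frac32$ is $1+\frac38+\frac14$. So we may take the coefficients to be
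\[\zeta_6,\qquad1+\rho,\qquad-(\rho^m+\rho^n)\qquad(2\le m<n\le4),\]
and $T(x_0)=29/4$.

If $(m,n)\ne(2,4)$, the moduli are $1,\phi,\phi$ at half of the embeddings. There $A>C$, so \eqref{kappa} rules out a progression. Then \eqref{Q} gives $x_0>17$ at those embeddings, contrary to $T(x_0)=29/4$.

If $(m,n)=(2,4)$, the moduli are $1,\phi,1/\phi$ at every embedding. Without a progression, \eqref{Q} gives $x_0>7.9$ everywhere, which is again too large. If $\zeta_6$ is at an end of a progression, choose an embedding with $|c|=\phi$ and $|\arg c|\ge60\dg$; this contradicts \eqref{kappa}. If $\zeta_6$ is in the middle, then
\[\beta\equiv(1+\rho)\zeta+\zeta_6-(\rho^2+\rho^4)\zeta^{-1}.\]
Taking $\arg\rho=72\dg$ and $\arg\zeta_6=60\dg$ gives $x>6.7$.

This proves Lemma~\ref{last}, and with it Theorem~\ref{main}.\qed

\end{document}
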